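\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\fp}{{\mathfrak{p}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sgn}{{\operatorname{sgn}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
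\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Involutions in Kazhdan--Lusztig cells]{Involutions in
Kazhdan--Lusztig cells, class by class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} By a theorem of Geck, a left cell of a finite Coxeter
group $W$ contains as many involutions as its module has simple summands.
We prove that this remains true one conjugacy class at a time. For any
weight function, one can attach a class of involutions to each simple
$W$-module so that every left cell meets every class in as many elements as
its module has summands attached to that class. This gives an unequal
parameter counterpart of Kottwitz' conjecture. It includes twisted
involutions and does not assume Lusztig's conjectures. We also extend Geck's
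theorem to the square-integrable finite cells of infinite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

According to Frobenius and Schur, the equation $w^2=1$ has $\sum_E\dim E$
solutions in a finite Coxeter group $W$, where $E$ runs over the set
$\Irr(W)$ of simple $W$-modules. We call all these solutions involutions. For
symmetric groups, Sch\"utzenberger \cite{Sch} split this count according to
conjugacy classes: the involutions with $f$ fixed points are accounted for by
the partitions with $f$ odd columns. Geck \cite[Theorem~1.1]{Ge} split it, for
every $W$, according to Kazhdan--Lusztig cells: a left cell contains one
involution for each simple summand of its module.

We show that the two refinements can be made simultaneously, for all $W$ and
all parameters. Two general tools are developed in Section~\ref{sec1}. One is
a formula for the size of the intersection of a left cell with a class of
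involutions. The other is a $2$-adic deformation argument, which allows us to
evaluate that formula at nearby parameters without knowing how the cells
change. We apply them to types $B_n$ and $D_n$ in Section~\ref{sec2}, and to
the other types in Section~\ref{sec3}.

We need some notation. Let $S$ be the set of simple reflections of $W$, and
let $L\colon W\rightarrow\Z$ be a weight function with $L(s)\geq 0$ for
$s\in S$. It determines a partition of $W$ into left cells $\Gamma$, each
carrying a $W$-module $[\Gamma]_1$; see \cite{KL}, \cite{Lu03}. We write
$m(\Gamma,E)$ for the multiplicity of $E$ in $[\Gamma]_1$. Let $\diamond$ be
an automorphism of $W$ which preserves $S$ and $L$ and satisfies
$\diamond^2=1$. A \emph{twisted involution} is an element $w$ with
$w^\diamond=w^{-1}$, and a \emph{class} of twisted involutions is an orbit
under the action $w\mapsto x^\diamond wx^{-1}$ of $W$. Let $\Irr^\diamond(W)$
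be the set of $\diamond$-stable elements of $\Irr(W)$. The main case is
$\diamond=1$, where the classes are the conjugacy classes of involutions.

\begin{thm} \label{main} For all $W,L,\diamond$ as above, there is a map
$\kappa$ from $\Irr^\diamond(W)$ to the set of classes of twisted involutions
such that
\begin{equation} \label{eqmain}
|\cC\cap\Gamma|=\sum_{E\,:\,\kappa(E)=\cC} m(\Gamma,E)
\end{equation}
for every class $\cC$ and every left cell $\Gamma$.
\end{thm}

Taking $\diamond=1$ and summing over $\cC$ gives back Geck's theorem. In type
$B_n$ we obtain a closed formula for $\kappa$; see Theorem~\ref{typeB}.

The closest earlier result is Kottwitz' conjecture \cite{Ko}, now a theorem by
work of Kottwitz, Casselman, Marberg, Bonnaf\'e, Geck and Halls; see
\cite{Ca}, \cite{Ma}, \cite{BG}, \cite{Ge15}, \cite{GH}. It says that, for
\emph{equal} parameters, $|\cC\cap\Gamma|=\dim\Hom_W(\Upsilon_{\cC},
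[\Gamma]_1)$, where $\Upsilon_{\cC}$ is induced from a certain linear
character of a centraliser. This formula fails for unequal parameters. In type
$B_2$ with $L(t)>L(s)>0$, the set $\{s\}$ is a left cell, whereas
$\Upsilon_{\cC}$ is simple of dimension~$2$ for the class $\cC$ of~$s$. Geck
\cite{Ge15} found a substitute for the weight function on $B_n$ which governs
type $D_n$. Assuming Lusztig's conjectures {\bf P1}--{\bf P15}, Bonnaf\'e and
Geck \cite{BG} showed for positive weights that the involutions in a two-sided
cell with only one simple module are conjugate.

Theorem~\ref{main} provides a substitute for $\Upsilon_{\cC}$ for every $L$;
see Corollary~\ref{model}. Even for equal parameters it is not a restatement of
Kottwitz' conjecture since, for irreducible $W$, the sum of the
$\Upsilon_{\cC}$ contains each simple module exactly once only in types $A_n$,
$H_3$ and $I_2(2k+1)$; see \cite{Ma}. We use neither {\bf P1}--{\bf P15} nor
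the conjectural description \cite{BGIL} of the cells in type $B_n$.

Our second result, proved in Section~\ref{sec4}, allows $W$ to be infinite. A
left cell $\Gamma$ then still carries a module $[\Gamma]_F$ for the Hecke
algebra over $F=\R((v))$. A finite-dimensional module for this algebra is
called \emph{square-integrable} if the matrices of the standard basis elements
$T_w$ (normalised as in Section~\ref{sec1}) tend $v$-adically to $0$ as
$l(w)\rightarrow\infty$.

\begin{thm} \label{infinite} Let $(W,S)$ be any Coxeter system with $S$ finite,
and let $L\geq 0$ be any weight function. Let $\Gamma$ be a finite left cell
such that $[\Gamma]_F$ is square-integrable. Then $[\Gamma]_F$ is a direct sum
of absolutely simple modules, and the number of summands is the number of
involutions in $\Gamma$.
\end{thm}

Square-integrability is automatic if $W$ is finite. It also holds for all finite
left cells of affine Weyl groups with equal parameters. For infinite cells the
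count fails; see Example~\ref{affine}.

\section{Class sums of involutions} \label{sec1}

Let $\cH$ be the Hecke algebra of $W,L$ over $\Z[v,v^{-1}]$, with basis
$\{T_w\}$ and relations $T_s^2=1+(v^{L(s)}-v^{-L(s)})T_s$. Subscripts such as
$\cH_K$ denote extension of scalars. We have the anti-involution
$T_w^\dagger=T_{w^{-1}}$ and the trace form $\tau(T_w)=\delta_{w,1}$. The $T_w$
are orthonormal for the bilinear form $\langle h,h'\rangle=\tau(h^\dagger h')$,
and multiplication by $h$ on either side is adjoint to multiplication by
$h^\dagger$ on that side. We use the Kazhdan--Lusztig basis with
\[\bC_w\in T_w+\sum_{x<w}v\Z[v]\,T_x.\]
For a left cell $\Gamma$, let $\cI_\Gamma$ be the span of the $\bC_x$ with
$x\leq_L\Gamma$ in the left pre-order, and let $\cI'_\Gamma$ be the span of those
among them with $x\notin\Gamma$. These are left ideals. The cell module is
$[\Gamma]=\cI_\Gamma/\cI'_\Gamma$, and $[\Gamma]_1$ is its specialisation at
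$v=1$.

Until Section~\ref{sec4}, the group $W$ is finite. We recall some facts from
\cite[Chap.~7--9]{GP}. For $K=\R(v)$, the algebra $\cH_K$ is split semisimple.
Its irreducible characters $\chi_E$ are indexed by $\Irr(W)$, compatibly with
the specialisation $v=1$. We have $\chi_E(T_w)=\chi_E(T_{w^{-1}})$ and
\[\tau=\sum_E c_E^{-1}\chi_E,\qquad c_E\dim E=\sum_{w\in W}\chi_E(T_w)^2.\]
The character values and the Schur elements $c_E$ are Laurent polynomials; the
character values have integer coefficients if $W$ is a Weyl group. All this
remains true if the $v^{L(s)}$ are replaced by indeterminates $v_s$, one for
each class of reflections. For positive real values of the $v_s$ we have
$c_E>0$, by the second formula.

We begin with a twisted form of Geck's theorem.

\begin{lem} \label{count} There are signs $\nu_E$ such that every left cell
$\Gamma$ contains exactly $\sum_{E\in\Irr^\diamond(W)}\nu_E\,m(\Gamma,E)$
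twisted involutions. If $W$ contains $\sum_{E\in\Irr^\diamond(W)}\dim E$
twisted involutions, then all $\nu_E$ are $1$.
\end{lem}

\begin{proof} Put $w^*=(w^\diamond)^{-1}$. Then $T_w^*=T_{w^*}$ defines an
anti-involution of $\cH_K$ with $\bC_w^*=\bC_{w^*}$. It stabilises the simple
component belonging to $E$ if and only if $E\in\Irr^\diamond(W)$. On such a
component $\End_K(V_E)$, it is the adjoint map for a symmetric or alternating
form on $V_E$; let $\nu_E=1$ or $-1$ accordingly. The form identifies the
component with $V_E\otimes V_E$, and $*$ with $\nu_E$ times the flip.

A left ideal $\cI$ meets this component in $V_E\otimes U_E$, where $\dim U_E$
is the multiplicity of $V_E$ in $\cI$. So $\cI\cap\cI^*$ meets it in
$U_E\otimes U_E$, and the trace of $*$ on $\cI\cap\cI^*$ is
$\sum\nu_E\dim U_E$. If $\cI$ is spanned by $\{\bC_x\mid x\in X\}$, then this
trace is also the number of $x\in X$ with $x^*=x$. Apply this to $\cI_\Gamma$
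and $\cI'_\Gamma$ and subtract. For the last statement, sum over all $\Gamma$
and use $\sum_\Gamma m(\Gamma,E)=\dim E$.
\end{proof}

For the rest of this section we take $\diamond=1$. Let $R\subseteq K$ be the
localisation of $\Z[v,v^{-1}]$ at $1+v\Z[v]$. The use of this ring in the study
of cells goes back to Rouquier \cite{Ro}.

\begin{lem} \label{idem} For each left cell $\Gamma$ there is an idempotent
$e_\Gamma\in\cH_R$ such that:
\begin{itemize}
\item[(a)] $\chi_E(e_\Gamma)=m(\Gamma,E)$ for all $E$;
\item[(b)] the matrix of $h\mapsto he_\Gamma$ in the basis $\{T_w\}$ is regular
at $v=0$, and its value there is the coordinate projection onto $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof} Let $\cI$ be a left ideal of $\cH_K$ with basis
$\{\bC_x\mid x\in X\}$, and let $B$ be the matrix whose columns express this
basis in the $T_w$. The orthogonal projection onto $\cI$ has matrix
$B(B^{\rm t}B)^{-1}B^{\rm t}$. As $B^{\rm t}B$ is the identity modulo $v\Z[v]$,
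this matrix has entries in $R$, and at $v=0$ it is the coordinate projection
onto $X$. Since $\cI^\perp$ is also a left ideal, the projection is right
multiplication by an idempotent of $\cH_R$. Let $e_\Gamma$ be the difference of
the idempotents for $\cI_\Gamma$ and $\cI_\Gamma'$. Then (b) holds, and (a)
follows from $\cH_Ke_\Gamma\cong[\Gamma]_K$.
\end{proof}

Let $\cC$ be a class of involutions and $T_{\cC}=\sum_{w\in\cC}T_w$. Bonnaf\'e and
Geck \cite[Lemma~1.2]{BG}, extending an observation of Iancu, showed that
$T_{\cC}$ is central: indeed $s\cC=\cC s$, and $sw<w$ is equivalent to $ws<w$
for $w\in\cC$. Let $\omega_E(\cC)=\chi_E(T_{\cC})/\dim E$ be the scalar by which
it acts. Evaluating $\tau$ on $T_{\cC}^2$, we get
\begin{equation} \label{bound}
\sum_E \dim E\;\frac{\omega_E(\cC)^2}{c_E}=|\cC|.
\end{equation}
This holds with independent parameters $v_s$, and all terms are non-negative
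when these are positive real numbers. In particular, the following limits are
finite.

\begin{defn} For $E\in\Irr(W)$ and a class of involutions $\cC$, we put
\[q_E(\cC)=q^L_E(\cC)=\lim_{v\rightarrow 0^+}\omega_E(\cC)/\sqrt{c_E}.\]
\end{defn}

\begin{prop} \label{formula} We have $|\cC\cap\Gamma|=\sum_E m(\Gamma,E)\,
q_E(\cC)^2$ for every left cell $\Gamma$ and every class of involutions $\cC$.
\end{prop}

\begin{proof} By Lemma~\ref{idem}(a),
\[\langle T_{\cC},T_{\cC}e_\Gamma\rangle=\tau(T_{\cC}^2e_\Gamma)=
\sum_E m(\Gamma,E)\,\omega_E(\cC)^2/c_E.\]
By Lemma~\ref{idem}(b), the left hand side tends to $|\cC\cap\Gamma|$.
\end{proof}

\begin{rem} \label{easy} (a) It follows that $|\cC\cap\Gamma|$ depends only on
$\cC$ and on the isomorphism class of $[\Gamma]_1$.

(b) Suppose that $[\Gamma]_1$ is multiplicity-free, and that every left cell
module having a constituent in common with it is isomorphic to it. Any
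bijection between the constituents and the involutions in $\Gamma$ then defines
$\kappa$ on these constituents. By (a), formula \eqref{eqmain} holds for all
the cells in which they occur.

(c) By Geck's theorem, it suffices to check \eqref{eqmain} for all classes but
one.
\end{rem}

The next lemma will be used to compute the numbers $q_E(\cC)$.

\begin{lem} \label{induce} Let $E\in\Irr(W)$ and let $\cC$ be a class of
involutions.
\begin{itemize}
\item[(a)] Let $W'$ be a standard parabolic subgroup and $E'\in\Irr(W')$. Assume
that $E$ occurs in $\Ind_{W'}^W(E')$ and that $c_{E'}/c_E\rightarrow 1$ as
$v\rightarrow 0$. Then $q_E(\cC)=\sum_{\cC'}q_{E'}(\cC')$, where $\cC'$ runs over
the classes of $W'$ contained in $\cC$.
\item[(b)] If the longest element $w_0$ is central, then
$q_{E\otimes\sgn}(w_0\cC)=\pm q_E(\cC)$.
\end{itemize}
\end{lem}

\begin{proof} (a) Let $e'$ be a primitive idempotent of the parabolic subalgebra
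belonging to $E'$. For $M\in\Irr(W)$, the number $n_M=\chi_M(e')$ is the
multiplicity of $M$ in $\Ind_{W'}^W(E')$. We compute $\tau(e')$ and
$\tau(T_{\cC}e')=\sum_{\cC'}\tau(T_{\cC'}e')$ in both algebras and obtain
\[\sum_M n_M\frac{c_{E'}}{c_M}=1,\qquad
\sum_M n_M\sqrt{\frac{c_{E'}}{c_M}}\;\frac{\omega_M(\cC)}{\sqrt{c_M}}=
\sum_{\cC'}\frac{\omega_{E'}(\cC')}{\sqrt{c_{E'}}}.\]
The terms of the first sum are non-negative. So $n_E=1$, and the other terms
tend to~$0$. Now pass to the limit in the second identity.

(b) Let $\sharp$ be the automorphism $T_s\mapsto -T_s^{-1}$ of $\cH$. Then
$\chi_{E\otimes\sgn}(h^\sharp)=\chi_E(h)$ and
$T_{w_0w}=(-1)^{l(w)}T_{w_0}T_w^\sharp$. Hence
$\chi_{E\otimes\sgn}(T_{w_0w})=(-1)^{l(w)}\zeta\chi_E(T_w)$, where $\zeta$ is the
scalar by which the central element $T_{w_0}$ acts. This yields
$\omega_{E\otimes\sgn}(w_0\cC)=\pm\zeta\omega_E(\cC)$ and
$c_{E\otimes\sgn}=\zeta^2c_E$.
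\end{proof}

We now come to the deformation argument. Note that in its conclusion the
multiplicities and the numbers $q_E(\cC)$ belong to \emph{different} weight
functions.

\begin{prop} \label{wall} Let $W$ be of type $B_n$ or $F_4$, and let $L$ take
the values $a,b$ on the two kinds of simple reflections. Consider the Hecke
algebra with parameters $v^a$ and $yv^b$, where $y$ is a new indeterminate.
Assume:
\begin{itemize}
\item[$(*)$] each of its Schur elements is the product of a unit of
$\Q[v^{\pm1},y^{\pm1}]$, a power of $1+y^2$ and an element of
$1+v\Q[v,y^{\pm1}]$.
\end{itemize}
Let $L'$ be the weight function with values $ka$ and $kb+1$, for a sufficiently
large integer $k$. Then, for every left cell $\Gamma$ with respect to $L$ and
every class of involutions $\cC$,
\[|\cC\cap\Gamma|=\sum_E m(\Gamma,E)\,q_E^{L'}(\cC)^2.\]
\end{prop}

\begin{proof} Using the algebra with parameters $v^a,yv^b$, we set
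\[G(v,y)=\sum_E m(\Gamma,E)\,\omega_E(\cC)^2/c_E\in\Q(v,y).\]
By \eqref{bound}, we have $0\leq G\leq|\cC|$ for all real $v,y>0$.

We first show that $G$ has no pole along $1+y^2=0$. Let $\cO$ be the
localisation of $\Z[v,y]$ at the prime ideal $\fp=(2,y-1)$, and let
$\hat{\cO}=\Z[v]_{(2)}[[y-1]]$ be its $(y-1)$-adic completion. Since
$R\subseteq\Z[v]_{(2)}$, the idempotent $e_\Gamma$ lifts to an idempotent
$\hat{e}$ of the algebra over $\hat{\cO}$. Now $\chi_E(\hat{e})$ is an integer,
being the rank of an idempotent matrix, and it is congruent to
$\chi_E(e_\Gamma)$ modulo $y-1$. So it equals $m(\Gamma,E)$, and
$G=\tau(T_{\cC}^2\hat{e})\in\hat{\cO}$. As $\hat{\cO}$ is faithfully flat over
$\cO$, we have $\hat{\cO}\cap\Q(v,y)=\cO$. Thus $G$ has a denominator outside
$\fp$. This denominator is not divisible by $1+y^2$, because $1+y^2\in\fp$.

Being bounded, $G$ has no pole along $v=0$ either. It now follows from $(*)$
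that $G=P/U$ with $P\in\Q[v,y^{\pm1}]$ and $U\in 1+v\Q[v,y^{\pm1}]$. So
$G(0,y)$ is a Laurent polynomial in $y$. It is bounded for $y>0$, hence it is
a constant $g$. Setting $y=1$, we get $g=|\cC\cap\Gamma|$ from
Proposition~\ref{formula}. Finally, for large $k$ we have
$P(v^k,v)\rightarrow g$ and $U(v^k,v)\rightarrow 1$ as $v\rightarrow 0$, while the
limit of $G(v^k,v)$ is the sum in the statement.
\end{proof}

\section{Types $B_n$ and $D_n$} \label{sec2}

Let $W=W_n$ be the group of signed permutations of $\{1,\ldots,n\}$. Let $a$ be
the weight of the simple transpositions $s$, and $b$ the weight of the simple
sign change $t$. The class of an involution $w$ is determined by the numbers
$f_\pm=|\{i>0\mid w(i)=\pm i\}|$; we denote it by $\cC(f_+,f_-)$. The simple
modules $E^{(\alpha,\beta)}$ are labelled by the bipartitions of $n$ as in
\cite[\S5.5]{GP}. Thus $((n),\varnothing)$ labels the trivial module and
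$E^{(\alpha,\beta)}\otimes\sgn=E^{(\beta',\alpha')}$, where a prime denotes
transposition. Let $o(\lambda)$ be the number of odd parts of a
partition~$\lambda$.

Assume that $a>0$, and let $r=\lfloor b/a\rfloor$. Fix a large integer $N$. The
\emph{symbol} of $(\alpha,\beta)$ is the pair of sets
\[X=\{\alpha_i+N+r-i\mid 1\leq i\leq N+r\},\qquad
Y=\{\beta_i+N-i\mid 1\leq i\leq N\}.\]
List the elements of $(2X+1)\cup 2Y$ as $z_1>\ldots>z_{2N+r}$, and define a
partition $\Lambda=\Lambda(\alpha,\beta)$ by $\Lambda_i=z_i-(2N+r-i)$. This is the
partition with $2$-core $\delta_r=(r,r-1,\ldots,1)$ and $2$-quotient
$(\alpha,\beta)$. It is well known that its transpose is
$\Lambda(\beta',\alpha')$.

\begin{thm} \label{typeB} For all $a>0$ and $b\geq 0$, formula \eqref{eqmain}
holds for $W_n$ with
\[\kappa(E^{(\alpha,\beta)})=\cC\Bigl(\frac{o(\Lambda')-o(\delta_r)}{2},\;
\frac{o(\Lambda)-o(\delta_r)}{2}\Bigr).\]
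\end{thm}

These statistics are familiar from the behaviour of involutions under domino
insertion; see Lam \cite{La}. In view of the conjectures in \cite{BGIL}, they
are the natural candidates.

\begin{proof} By Hoefsmit's formula \cite[\S10.5]{GP}, each $c_E$ is a monomial
times a product of cyclotomic polynomials in $v_s^2$ and of factors
$1+v_s^{2j}v_t^2$ with $j\in\Z$. So condition $(*)$ of Proposition~\ref{wall}
holds. For $k\geq2$, the ratio $(kb+1)/ka$ lies strictly between $r$ and $r+1$.
It is therefore enough to assume that $b/a\notin\Z$ and to prove that
\begin{equation} \label{delta}
q_E(\cC)^2=\begin{cases}1&\text{if $\cC=\kappa(E)$},\\ 0&\text{otherwise}.
\end{cases}
\end{equation}

Under this assumption, \cite[22.14]{Lu03} states that
$c_E\in v^{-2\ba_E}(1+v\Z[v])$, where $\ba_E$ is computed as follows. Form the
list of the numbers $ax+b-ra$ ($x\in X$) and $ax$ ($x\in Y$), add up the minima
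of all unordered pairs from the list, and subtract the same sum for the empty
bipartition. Since $0<b-ra<a$, the numbers in the list are ordered in the same
way as the corresponding $z_i$.

We show by induction on $n$ that $\kappa(E)$ is indeed a class and that
$q_E(\kappa(E))=\pm1$. This is clear for $n=0$. If $n>0$, then $\Lambda$ is not
a staircase, so $\Lambda$ or $\Lambda'$ has two consecutive parts (allowing zero
parts) which differ by at least~$2$. Multiplication by $w_0=-1$ interchanges
$f_+$ and $f_-$. So, by Lemma~\ref{induce}(b), we may assume that
$\Lambda_j\geq\Lambda_{j+1}+2$ for some $j$.

Subtracting $2$ from each of $z_1,\ldots,z_j$, we obtain the partition
$\Lambda^0$ attached to some $E^0=E^{(\alpha^0,\beta^0)}\in\Irr(W_{n-j})$. Here
$\alpha$ and $\beta$ arise by adding $1$ to the first $j_1$ parts of $\alpha^0$
and to the first $j_2$ parts of $\beta^0$, with $j_1+j_2=j$. By Pieri's rule, $E$
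occurs in the module induced from $E'=E^0\boxtimes\sgn$ on the parabolic
subgroup $W_{n-j}\times\fS_j$. The list for $E$ arises from the list for $E^0$ by
adding $a$ to the $j$ largest entries, so $\ba_E=\ba_{E^0}+a\binom{j}{2}$. For
the sign module of $\fS_j$ we have
\[c_{\sgn}=\sum_{w\in\fS_j}v^{-2al(w)},\qquad
\omega_{\sgn}(\cC')=\sum_{w\in\cC'}(-v^{-a})^{l(w)}.\]
Hence $c_{E'}/c_E\rightarrow 1$. Moreover, $q_{\sgn}$ is $\pm1$ on the class of
the longest element $u$ of $\fS_j$, and $0$ on all other classes. By
Lemma~\ref{induce}(a) and \eqref{delta} for $W_{n-j}$, the function $q_E$ is
$\pm1$ on the class containing $\kappa(E^0)\times\{u\}$, and $0$ on all other
classes.

It remains to identify that class with $\kappa(E)$; this will also carry the
full statement \eqref{delta} through the induction. The element $u$ has
$\epsilon$ fixed points, where $\epsilon\in\{0,1\}$ is the parity of $j$. On the
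other hand, $\Lambda$ is obtained from $\Lambda^0$ by inserting two columns of
length $j$. So $o(\Lambda)=o(\Lambda^0)$ and
$o(\Lambda')=o((\Lambda^0)')+2\epsilon$, as required.
\end{proof}

\begin{exmp} \label{binom} Let $b=ra$. Call $\{x,x'\}$ a \emph{pair} of the
symbol $(X,Y)$ if $x\in X\setminus Y$, $x'\in Y\setminus X$, and an even number
of elements of the symmetric difference $X\triangle Y$ lie between $x$ and
$x'$. Then the corresponding $z_i$ have indices of opposite parities. Call the
pair \emph{positive} if the odd index belongs to the element of $X$.

Suppose that we exchange the two members of a positive pair between $X$ and
$Y$. Then one part of $\Lambda$ with odd index decreases by $1$, and one with
even index increases by $1$. Before the exchange, both parts are congruent to
$r$ modulo~$2$. Since $o(\Lambda')=\Lambda_1-\Lambda_2+\Lambda_3-\cdots$, the
value of $\kappa$ changes from $\cC(f_+,f_-)$ to $\cC(f_+-1,f_-+(-1)^r)$.

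Each of Lusztig's constructible modules \cite[22.24, 22.25]{Lu03} is obtained
from a symbol with $d$ disjoint positive pairs, as the sum of the $2^d$ simple
modules which arise by exchanging some of these pairs. So, if $[\Gamma]_1$ is of
this form, then the involutions in $\Gamma$ lie in $d+1$ classes, and
\[|\Gamma\cap\cC(f_+-j,\,f_-+(-1)^rj)|=\binom{d}{j}\qquad(0\leq j\leq d),\]
where $\cC(f_+,f_-)$ is the class attached to the initial symbol. For equal
parameters, these are the binomial coefficients found in \cite{Ko}, \cite{BG}.
\end{exmp}

\begin{rem} \label{zero} We recall how zero weights are treated, for a Coxeter
group $W$ of any type; see \cite[\S2]{Bo} or \cite[\S2.4]{GJ}. Let
$I=\{s\in S\mid L(s)=0\}$. Then $W=W_I\ltimes\tilde{W}$, where $\tilde{W}$ is a
Coxeter group whose simple reflections are the $W_I$-conjugates of the elements
of $S\setminus I$, with the inherited weights. The left cells of $W$ are the sets
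$\Gamma=W_I\tilde{\Gamma}$, where $\tilde{\Gamma}$ is a left cell of $\tilde{W}$,
and $[\Gamma]_1\cong\Ind_{\tilde{W}}^W([\tilde{\Gamma}]_1)$.
\end{rem}

\begin{exmp} \label{azero} Let $W=W_n$ and $a=0<b$. The left cells are the
cosets $\fS_nt_J$, where $t_J$ changes the signs in a subset
$J\subseteq\{1,\ldots,n\}$. The involutions in this coset are the elements
$\sigma t_J$ with $\sigma^2=1$ and $\sigma(J)=J$. For them, $f_-$ and $f_+$ count
the fixed points of $\sigma$ inside and outside $J$. The multiplicity of
$E^{(\alpha,\beta)}$ in the cell module is $0$ unless $|\beta|=|J|$, and then it
is the product of the numbers of standard tableaux of shapes $\alpha$ and
$\beta$. By Sch\"utzenberger's theorem, \eqref{eqmain} holds with
$\kappa(E^{(\alpha,\beta)})=\cC(o(\alpha'),o(\beta))$.
\end{exmp}

\begin{prop} \label{typeD} Theorem~\ref{main} holds in type $D_n$ with $L\neq0$,
both for $\diamond=1$ and for $\diamond\neq1$.
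\end{prop}

\begin{proof} Consider $W_n$ with $a>0=b$, so that $r=0$. Then $\tilde{W}$ has
type $D_n$, and we may take the non-trivial $\diamond$ to be conjugation by $t$.
Let $\tilde{\Gamma}$ be a left cell of $\tilde{W}$. The involutions in
$\Gamma=\tilde{\Gamma}\cup t\tilde{\Gamma}$ are the involutions in
$\tilde{\Gamma}$ and the elements $tw$, where $w\in\tilde{\Gamma}$ is a twisted
involution. If $(f_+,f_-)\neq(0,0)$, then each element of $\cC(f_+,f_-)$ commutes
with a single sign change. So this class is one $\tilde{W}$-orbit. It
corresponds to one class of involutions of $\tilde{W}$ if $f_-$ is even, and to
one class of twisted involutions if $f_-$ is odd.

By \cite{Lu86} and \cite[22.26]{Lu03}, the module $[\Gamma]_1$ has the form
described in Example~\ref{binom}, with $d$ pairs which exhaust $X\triangle Y$.
Note that the class attached to a symbol is $\cC(0,0)$ exactly when all rows and
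columns of $\Lambda$ are even, that is, when $X=Y$.

If $d=0$, then $[\tilde{\Gamma}]_1$ is simple and not $\diamond$-stable. The only
involution in $\Gamma$ lies in $\tilde{\Gamma}$, so $\tilde{\Gamma}$ contains no
twisted involution. For $\diamond=1$ we use Remark~\ref{easy}(b).

Any other simple $\tilde{W}$-module $M$ has two extensions to $W_n$, whose symbols
differ by interchanging $X$ and $Y$. Let $M^+$ be the one for which the largest
element of $X\triangle Y$ lies in $X$, and write $\kappa(M^+)=\cC(f_+,f_-)$.
Of the two classes
\[\cC(f_+,f_-),\qquad\cC(f_+-1,f_-+1),\]
one gives a class of involutions of $\tilde{W}$ and the other a class of twisted
involutions. We attach these to $M$.

Let $d>0$. The largest element of $X\triangle Y$ corresponds to a $z_i$ with odd
index, so the pair containing it is positive exactly for the constituents of
$[\Gamma]_1$ of the form $M^+$. Here $M$ runs over the $2^{d-1}$ constituents of
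$[\tilde{\Gamma}]_1$. Exchanging this pair produces the remaining constituents of
$[\Gamma]_1$, and turns the first of the two displayed classes into the second.
Hence Theorem~\ref{typeB} for $\Gamma$ is precisely the conjunction of the two
required formulas for $\tilde{\Gamma}$.
\end{proof}

\section{The remaining types} \label{sec3}

We first deal with $\diamond=1$. The \emph{family} of a two-sided cell $\fc$ is
the set of constituents of the modules $[\Gamma]_1$ with $\Gamma\subseteq\fc$. The
families partition $\Irr(W)$, so $\kappa$ can be defined on each of them
separately. Let $-2\ba_E$ be the order of $c_E$ at $v=0$. Then
$q_E(\cC)\neq0$ if and only if $v^{-\ba_E}$ occurs in $\omega_E(\cC)$, and no
lower power can occur, by \eqref{bound}.

\begin{exmp} \label{dihedral} Let $L\neq0$. In type $A_n$, all left cell modules
are simple and Remark~\ref{easy}(b) applies. By \cite[2.2.8]{GJ}, that remark also
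applies to all left cells in type $I_2(m)$, unless $m$ is even and the parameters
are equal.

In this last case there are two left cells besides $\{1\}$ and $\{w_0\}$. Each
affords the sum of the $m/2-1$ simple modules of dimension $2$ and a linear
character which occurs in no other cell. Each contains one involution of every
length $1,3,\ldots,m-1$, and these lie alternately in the two classes of
reflections. We distribute the modules of dimension $2$ over the two classes,
giving at most $\lfloor m/4\rfloor$ to either class. One involution is left over
in each cell, and we attach its class to the linear character.
\end{exmp}

\begin{prop} \label{exc} Theorem~\ref{main} holds for $\diamond=1$ and equal
positive parameters in types $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{prop}

\begin{proof} We may take $L$ to be the length function. We use the theorem of
Bonnaf\'e and Geck \cite[Introduction, Theorem~(a)]{BG} that, for equal
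parameters, a class of involutions which meets a two-sided cell $\fc$ meets every
left cell in $\fc$. The families and the left cell modules are known; see
\cite[Chap.~4]{LuB}, \cite{Lu86}, \cite{Al} and \cite[\S6.5]{GP}. The family $\cF$
of $\fc$ has $1$, $2$, $3$ or $5$ members, apart from one large family in each of
the types $F_4$, $H_4$ and $E_8$.

If $|\cF|\leq2$, then every left cell in $\fc$ affords the sum of the members of
$\cF$, and Remark~\ref{easy}(b) applies. If $|\cF|=3$, then the left cell modules
are $E_1\oplus E_2$ and $E_1\oplus E_3$. Let $\kappa(E_1)$ be any class which meets
$\fc$. It accounts for one involution in each left cell, and the other involution
determines $\kappa(E_2)$ or $\kappa(E_3)$, by Remark~\ref{easy}(a).

If $|\cF|=5$, then the left cell modules are
\[E_1\oplus 2E_2\oplus E_3,\qquad E_1\oplus E_2\oplus E_4,\qquad
E_1\oplus E_4\oplus E_5.\]
A class meeting $\fc$ meets the three kinds of left cells in $k_1,k_2,k_3\geq1$
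elements, and the vectors $(k_1,k_2,k_3)$ add up to $(4,3,3)$. We have to
partition the five multiplicity vectors
\[u_1=(1,1,1),\ \ u_2=(2,1,0),\ \ u_3=(1,0,0),\ \ u_4=(0,1,1),\ \ u_5=(0,0,1)\]
into sets having these vectors as their sums. If only one class meets $\fc$, there
is nothing to do. If three do, then their vectors are $u_2+u_5=(2,1,1)$, $u_1$ and
$u_3+u_4$. If two do, then it suffices to treat the one with $k_2=1$. For
$k_1\leq2$ its vector is $u_1+(k_1-1)u_3+(k_3-1)u_5$, and
$(3,1,1)=u_2+u_3+u_5$. In the remaining case $(3,1,2)$, the other class $\cC$
would have vector $(1,2,1)$. This is impossible, since Proposition~\ref{formula}
gives
\[k_1-k_2+k_3=\sum_{i\neq4}q_{E_i}(\cC)^2\geq k_1/2>0\]
for that class.

On the large families of $F_4$, $H_4$ and $E_8$, the invariant $\ba_E$ equals $4$,
$6$ and $16$, respectively. Moreover, $\chi_E(T_w)\in v^{l(w)}\R[v^{\pm2}]$, since
the only exceptions to this rule lie in families with two members; see
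\cite[\S\S9.2, 9.3]{GP}. So $q_E(\cC)=0$ if the elements of $\cC$ have odd length.
Thus all involutions in $\fc$ have even length, and they differ from $1$ and $w_0$.
In type $H_4$, this leaves one class. In type $E_8$, it leaves classes of sizes
$3150$, $3780$, $3780$ and $113400$. Here $\fc$ contains $4480$ left cells (the
dimension of its special representation), so only the last class meets $\fc$.

In type $F_4$, two classes remain. One of them, $\cC$, contains the longest element
of the parabolic subgroup of type $B_2$. By Casselman's verification \cite{Ca} of
Kottwitz' conjecture, $|\cC\cap\Gamma|=\dim\Hom_W(\Upsilon_{\cC},[\Gamma]_1)$, where
$\Upsilon_{\cC}$ is induced from the character $\sgn\boxtimes1$ of the centraliser
$W_2\times W_2$. Inducing first to the subgroup $W_4$ of type $B_4$ gives
$\bigwedge^2V$, where $V$ is the reflection module. So
$\Upsilon_{\cC}=\bigwedge^2V\otimes\Ind_{W_4}^W(1)$. The first factor remains simple
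on the normal subgroup of type $D_4$ contained in $W_4$. The second is the natural
permutation module of the quotient $\fS_3$. By Clifford theory, $\Upsilon_{\cC}$ is
multiplicity-free. We attach $\cC$ to the members of $\cF$ which occur in it, and
the other class to the rest of $\cF$; see Remark~\ref{easy}(c).
\end{proof}

\begin{prop} \label{typeF} Theorem~\ref{main} holds for $\diamond=1$ in type $F_4$
with unequal parameters.
\end{prop}

\begin{proof} By symmetry we may assume that $a=L(s)<b=L(t)$, where $s,t\in S$
commute and are not conjugate. Let $\cC_0$ be the class of $st$.

{\it Case 1: $a>0$ and $b\neq2a$.} By \cite[\S4]{Ge04}, there is one family
$\cF=\{4_1,6_1,6_2,12_1,16_1\}$, and all left cells outside its two-sided cell
afford simple modules. Remark~\ref{easy}(b) applies to the latter. It suffices to
show that $q_E(\cC)=0$ for $E\in\cF$ and $\cC\neq\cC_0$, for then we can set
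$\kappa(E)=\cC_0$.

Let $E\in\cF$. We have $\ba_E=a+3b$ for all $b>a>0$; see the table in
\cite[\S5]{Ge11}. Write $\omega_E(\cC)$ as a Laurent polynomial in independent
parameters $v_s,v_t$. For all but finitely many ratios $b/a$, its monomials
$v_s^iv_t^j$ remain distinct on specialisation. By continuity, each of them
therefore satisfies $(i+1)a+(j+3)b\geq0$ on the whole open cone $b>a>0$. If
$q_E(\cC)\neq0$ at one point of the cone, then equality holds there for some
monomial, and this forces $(i,j)=(-1,-3)$.

Now let $w\in\cC$, and suppose that a reduced expression of $w$ has $l_s$ letters
conjugate to $s$ and $l_t$ letters conjugate to $t$. The parities of $l_s,l_t$
depend only on $\cC$, and $\chi_E(T_w)\in v_s^{l_s}v_t^{l_t}\Q[v_s^{\pm2},
v_t^{\pm2}]$ by \cite[\S9.3]{GP}. So $l_s$ and $l_t$ are both odd. The classes of
involutions are represented by the longest elements of the parabolic subgroups of
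types $\varnothing$, $A_1$, $\tilde{A}_1$, $A_1\times\tilde{A}_1$, $B_2$, $B_3$, $C_3$
and $F_4$. Only $A_1\times\tilde{A}_1$ has both numbers odd, so $\cC=\cC_0$.

{\it Case 2: $b=2a>0$.} The Schur elements of type $F_4$ are, up to units,
products of cyclotomic polynomials evaluated at monomials in $v_s^2,v_t^2$. The
only factor in which the monomial is a power of $v_t^2v_s^{-4}$ is, up to a unit,
$1+v_t^2v_s^{-4}$; see \cite[Chap.~11]{GP}. So Proposition~\ref{wall} applies, with
$L'$ as in Case~1. Let $\kappa$ be the map constructed there for $L'$. If
$\cC\neq\cC_0$, then $q_E^{L'}(\cC)^2$ is $1$ for $\kappa(E)=\cC$ and $0$
otherwise. This was shown above for $E\in\cF$, and it follows from
Proposition~\ref{formula} for $E\notin\cF$. By Remark~\ref{easy}(c), the same
$\kappa$ works for $L$.

{\it Case 3: $a=0$.} In Remark~\ref{zero}, the group $\tilde{W}$ has type $D_4$ and
$W_I\cong\fS_3$ acts as its group of graph automorphisms. Let $\sigma\in W_I$ with
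$\sigma^2=1$. Proposition~\ref{typeD} gives a map $\kappa_\sigma$ from the
$\sigma$-stable simple $\tilde{W}$-modules to the classes of involutions of $W$,
which counts the involutions in each set $\sigma\tilde{\Gamma}$ class by class. We
choose it for one transposition, and transport it to the other two by the
$3$-cycles.

Seven simple $\tilde{W}$-modules $M$ are $W_I$-stable. They extend to $W$, so
$\Ind_{\tilde{W}}^W(M)=E\oplus E'\oplus2E''$. We attach $\kappa_1(M)$ to $E$, and the
common value of $\kappa_\sigma(M)$ for the three transpositions to both $E'$ and
$E''$. The other six modules $M$ have dimension $3$ and form two orbits. They are
left cell modules, so $\kappa_1$ is constant on each orbit. Such an $M$ is fixed by
one transposition $\sigma$, and $\Ind_{\tilde{W}}^W(M)=E\oplus E'$. We attach
$\kappa_1(M)$ to $E$ and $\kappa_\sigma(M)$ to $E'$.

In both cases, the classes attached to the summands of $\Ind_{\tilde{W}}^W(M)$,
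counted with multiplicity, are the $\kappa_\sigma(M)$ for all involutions
$\sigma\in W_I$ fixing $M$. Summing over the summands $M$ of $[\tilde{\Gamma}]_1$
gives \eqref{eqmain} for $\Gamma=W_I\tilde{\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] Cells, their modules and classes are
compatible with direct products. So we may assume that $W$ is irreducible, or
that it is a product of two irreducible factors interchanged by $\diamond$. If
$L=0$, then $W$ is a single left cell, affording the regular module. A map
$\kappa$ for the length function then works, as we see by summing \eqref{eqmain}
over all cells. So let $L\neq0$. For $\diamond=1$, all cases are covered by
Theorem~\ref{typeB}, Examples~\ref{azero} and~\ref{dihedral}, and
Propositions~\ref{typeD}, \ref{exc} and~\ref{typeF}.

Let $\diamond\neq1$. Suppose first that $\diamond$ is conjugation by $w_0$. Then
$w\mapsto ww_0$ takes the classes of twisted involutions to the classes of
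involutions. Moreover, $\Gamma w_0$ is a left cell with module
$[\Gamma]_1\otimes\sgn$; see \cite[11.7, 21.5]{Lu03}. So we can attach
$\kappa(E\otimes\sgn)w_0$ to $E$, where $\kappa$ is the map for the trivial
automorphism.

Apart from type $D_n$, which is covered by Proposition~\ref{typeD}, this leaves
$F_4$, $I_2(m)$ with $m$ even, and products $W'\times W'$. In these cases the
twisted involutions form a single class, of size $72$, $m$ and $|W'|$,
respectively; see \cite[\S2]{Ge15} for the first two. The sums of the dimensions
of the $\diamond$-stable simple modules are
\[2\cdot1+3\cdot4+2\cdot6+2\cdot9+12+16,\qquad 2+2(m/2-1),\qquad
\sum_{E\in\Irr(W')}(\dim E)^2.\]
These are the same numbers, so Lemma~\ref{count} completes the proof.
\end{proof}

\begin{cor} \label{model} For every weight function $L$, there is a decomposition
$\bigoplus_{E\in\Irr^\diamond(W)}E=\bigoplus_{\cC}\Upsilon^L_{\cC}$, indexed by the
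classes of twisted involutions, such that
\[|\cC\cap\Gamma|=\dim\Hom_W(\Upsilon^L_{\cC},[\Gamma]_1)\]
for all left cells $\Gamma$. For a two-sided cell $\fc$, the number $|\cC\cap\fc|$
is the dimension of the part of $\Upsilon^L_{\cC}$ which belongs to the family of
$\fc$. In particular, $\dim\Upsilon^L_{\cC}=|\cC|$.
\end{cor}

\begin{proof} Let $\Upsilon^L_{\cC}$ be the sum of all $E$ with $\kappa(E)=\cC$. The
first formula is \eqref{eqmain}. The others follow by summing it over left cells.
\end{proof}

\section{Finite cells in infinite Coxeter groups} \label{sec4}

We now allow $W$ to be infinite, with $S$ finite, and work over $F=\R((v))$. We
write $\cH$ for $\cH_F$, and $\cH_I$ for the parabolic subalgebra defined by
$I\subseteq S$. Limits and boundedness refer to the $v$-adic valuation. We order
$F$ by the sign of the lowest coefficient.

The difficulty is that no splitting field is known in advance. We shall obtain
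absolute simplicity from an Euler characteristic, in the spirit of the
Euler--Poincar\'e pairing of discrete series modules of affine Hecke algebras
\cite{OS}. We use the identity
\begin{equation} \label{casimir}
\sum_w T_wT_s\otimes T_w=\sum_w T_w\otimes T_wT_s\qquad(s\in S),
\end{equation}
which holds already for the sum over each coset $\{w,ws\}$.

\begin{lem} \label{euler} Let $E$ be a square-integrable $\cH$-module.
\begin{itemize}
\item[(a)] There is a positive definite symmetric form on $E$ for which
$h^\dagger$ is adjoint to $h$, for all $h\in\cH$. In particular, $E$ is semisimple.
\item[(b)] If $W$ is infinite, then
$\sum_{I\subseteq S}(-1)^{|I|}\dim\End_{\cH_I}(E)=0$.
\item[(c)] If $E$ is simple, then $\End_{\cH}(E)=F$.
\end{itemize}
\end{lem}

\begin{proof} (a) Take any positive definite symmetric form $(\;,\;)_0$ and put
$(x,x')=\sum_w(T_wx,T_wx')_0$. By \eqref{casimir}, each $T_s$ is self-adjoint.

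(b) The operator $\Omega=\sum_wT_w^\dagger T_w$ on $E$ commutes with $\cH$, by
\eqref{casimir}. It is invertible, since $(\Omega x,x)>0$ for $x\neq0$. Put
$V=\End_F(E)$ and $V_I=\End_{\cH_I}(E)$. Let $\cM$ be the space of linear maps
$\varphi\colon\cH\rightarrow V$ which are bounded on $\{T_w\}$, and let $\cM_I$ be
the subspace defined by $\varphi(hT_s)=\varphi(h)T_s$ for $s\in I$. Define
$\iota\colon V\rightarrow\cM$ and $\rho\colon\cM\rightarrow V$ by
\[\iota(f)(h)=hf,\qquad\rho(\varphi)=\Omega^{-1}\sum_wT_w^\dagger\varphi(T_w).\]
Then $\rho\iota=1$ and $\iota(V_I)\subseteq\cM_I$. By \eqref{casimir}, we also have
$\rho(\cM_I)\subseteq V_I$. Consider the complexes with terms
$\bigoplus_{|I|=k}V_I$ and $\bigoplus_{|I|=k}\cM_I$, whose differentials are the usual
alternating sums of the inclusions obtained by omitting one element of $I$. The
first is a direct summand of the second, so it suffices to show that the second
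is exact.

Let $A(w)=\{s\in S\mid ws>w\}$. For $\varphi\in\cM$, define $f_w\in V$ recursively by
\[\varphi(T_x)=\sum f_wT_u\qquad\text{(sum over all $x=wu$ with $u\in W_{A(w)}$)}.\]
Lengths add in these factorisations. By induction, $f_x$ is therefore an integral
combination of terms $\varphi(T_w)T_u$ with $x=wu$ and $l(x)=l(w)+l(u)$. Since the
$T_u$ are bounded on $E$, this identifies $\cM$ with the space of bounded families
$(f_w)$.

We claim that $\varphi\in\cM_{\{s\}}$ if and only if $f_w=0$ whenever
$s\notin A(w)$. The contribution of $f_w$ to $\varphi$ is supported on $wW_{A(w)}$
and is right $\cH_{A(w)}$-linear, so the condition is sufficient. Conversely, let
$\varphi\in\cM_{\{s\}}$. After subtracting the contributions of all $w$ with
$s\in A(w)$, suppose that some $f_w$ is non-zero, with $w$ of minimal length. Then
$ws<w$ and $f_w=\varphi(T_w)=\varphi(T_{ws})T_s=0$, a contradiction.

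Thus, in the coordinate $w$, our complex is $V$ tensored with the augmented chain
complex of the simplex on $A(w)$. As $W$ is infinite, $A(w)$ is not empty. So each
of these complexes has a contracting homotopy with integer coefficients. Together
these homotopies preserve boundedness, which proves exactness.

(c) We use induction on $|S|$. If $W$ is finite, then $\cH$ is split. Otherwise, let
$\delta$ be the dimension of the division algebra $D=\End_{\cH}(E)$. For $I\neq S$,
the restriction of $E$ to $\cH_I$ is square-integrable, hence a direct sum of
absolutely simple modules. Its multiplicity spaces are vector spaces over $D$, so
$\delta^2$ divides $\dim V_I$. By (b), $\delta^2$ divides $\delta$, and so $\delta=1$.
\end{proof}

Let $\hat{\cH}$ be the space of formal sums $\sum a_wT_w$ with $a_w\rightarrow0$.
Equivalently, it consists of the sums $\sum a_w\bC_w$ with $a_w\rightarrow0$. It is
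an $\cH$-bimodule, to which $\dagger$ and the positive definite form
$\langle\;,\;\rangle$ extend. Its elements act on every square-integrable module.

\begin{proof}[Proof of Theorem~\ref{infinite}] By Lemma~\ref{euler}, we have
$[\Gamma]_F\cong\bigoplus_im_iE_i$, where the $E_i$ are absolutely simple and
pairwise non-isomorphic. The map
\[\bigoplus_i\End_F(E_i)\rightarrow\hat{\cH},\qquad
f\mapsto\sum_w\tr(fT_{w^{-1}})\,T_w,\]
is a homomorphism of bimodules. It is injective because $\cH$ maps onto
$\bigoplus_i\End_F(E_i)$. Let $\cB$ be its image. The forms in Lemma~\ref{euler}(a)
identify $\cB$ with $\bigoplus_iE_i\otimes E_i$, in such a way that $\dagger$ becomes
the flip. We have a bimodule decomposition $\hat{\cH}=\cB\oplus\cB^\perp$, and
$\cB^\perp$ consists of the elements which annihilate all $E_i$. Let $\pr$ be the
projection onto $\cB$. Then $\pr(h)=\pr(1)h$ for $h\in\cH$, and $\pr(1)$ acts as the
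identity on $[\Gamma]_F$.

Let $\hat{\cI}$ and $\hat{\cI}'$ be the closures in $\hat{\cH}$ of the left ideals
$\cI_\Gamma$ and $\cI'_\Gamma$, taken over $F$. The quotient map extends
continuously to $\psi\colon\hat{\cI}\rightarrow[\Gamma]_F$, with kernel $\hat{\cI}'$.
Approximating $\pr(1)$ by elements of $\cH$, we see that
$\pr(\cI_\Gamma)\subseteq\hat{\cI}$, that $\pr(\cI'_\Gamma)\subseteq\hat{\cI}'$, and
that $\psi(\pr(h))=\psi(h)$ for $h\in\cI_\Gamma$. Let $M\subseteq\cB$ be the
orthogonal complement of $\pr(\cI'_\Gamma)$ in $\pr(\cI_\Gamma)$. This is a left
submodule which is orthogonal to $\hat{\cI}'$, so $\psi$ maps it isomorphically onto
$[\Gamma]_F$.

For $x\in\Gamma$, let $n_x=\bC_x+\sum_za_z\bC_z$ be the element of $M$ which is
congruent to $\bC_x$ modulo $\hat{\cI}'$. All $a_z$ lie in $v\R[[v]]$: otherwise,
choosing $a_z$ of minimal valuation, we would get $\langle n_x,\bC_z\rangle\neq0$.
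Hence the $n_x$ form a basis of $M$ with $n_x\equiv T_x\pmod v$.

Let $P\colon\cB\rightarrow M$ be the orthogonal projection. Modulo $v$ we have
$\langle n_x,n_z\rangle\equiv\delta_{x,z}$ and
$\langle n_x,n_z^\dagger\rangle\equiv\delta_{x,z^{-1}}$. So the trace of
$P\circ\dagger$ is congruent modulo $v$ to the number of involutions in $\Gamma$. On
the other hand, $P$ is left $\cH$-linear, so it acts on $E_i\otimes E_i$ as
$1\otimes P_i$, where $P_i$ is an idempotent of rank $m_i$. As $\dagger$ is the flip,
the trace of $P\circ\dagger$ is $\sum_im_i$. Two integers which are congruent
modulo $v$ are equal.
\end{proof}

\begin{exmp} \label{affine} Every finite-dimensional left submodule of $\hat{\cH}$
is square-integrable, since $\langle T_wh,T_x\rangle=\langle hT_{x^{-1}},
T_{w^{-1}}\rangle$ tends to $0$ for fixed $h\in\hat{\cH}$ and $x\in W$. Let $W$ be an
affine Weyl group with equal parameters. By \cite[Theorem~2.8]{Lu87}, Lusztig's
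homomorphism from $\cH$ to the asymptotic ring $J$ becomes an isomorphism after
$v$-adic completion. The left ideal of $J$ spanned by the basis elements indexed by
$\Gamma$ pulls back to the cell module of $\Gamma$. So, if $\Gamma$ is finite, then
$[\Gamma]_F$ embeds in $\hat{\cH}$, and Theorem~\ref{infinite} applies.

The finiteness of $\Gamma$ cannot be dropped. In type $\tilde{A}_2$, the elements
having a unique reduced expression, which ends in a given $s\in S$, form a left
cell. Its only involution is $s$. But its module has infinite length, since it is
infinite-dimensional and all simple $\cH$-modules are finite-dimensional.
\end{exmp}

\begin{rem} Two questions remain open. First, our proof of Theorem~\ref{main}
depends on the classification and, in the exceptional types, on published tables.
A uniform construction of $\kappa$ would have to involve choices. For example, in
type $B_2$ with equal parameters, the graph automorphism fixes the simple module of
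dimension~$2$ and interchanges the two classes which can be attached to it. Second,
we do not know whether the module of every finite left cell is square-integrable
when $S$ is finite. If so, Theorem~\ref{infinite} would hold for all finite left
cells.
\end{rem}

\end{document}
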